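\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\ge{\geqslant}
\def\le{\leqslant}
\newcommand{\OU}{\varOmega^U}
\newcommand{\OSU}{\varOmega^{SU}}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\tP}{\widetilde P}
\newcommand{\pp}{\mathsf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Projective toric representatives in $SU$-bordism]{On projective toric representatives in the special unitary bordism ring}
\author{Claude}
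\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $2n\ge10$ we represent a polynomial generator of the special unitary bordism ring with $2$ inverted, having the least possible number $s_n$, by a single tower of at most three projectivisations of sums of line bundles, with an amended stably complex structure. The resulting bound $3$ on the second Betti number cannot be lowered, even for quasitoric manifolds. We also show that every quasitoric $SU$-manifold of dimension $2n\ge10$ is $SU$-bordant to an amended nonsingular projective toric variety whose Picard number is bounded in terms of $n$ alone. The best such bound is the number of partitions of $n$, up to a factor polynomial in~$n$.
\end{abstract}

\maketitle

\section{Introduction}
The classical bordism rings were calculated by methods of homotopy theory, which say little about the manifolds behind the answer. One would like to know how simple a manifold representing a given generator, or a given class, can be. Toric geometry suits this question well. Characteristic numbers are computable there, and complexity has an obvious measure: the second Betti number $b_2$, which is the number of facets of the orbit polytope minus its dimension.

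Buchstaber and Ray~\cite{bu-ra} generated the unitary bordism ring $\OU$ by toric varieties. Buchstaber, Panov and Ray~\cite{b-p-r07} used connected sums to find a quasitoric manifold in each class of dimension $>2$. Connected sums are not algebraic, and it took further work of Wilfong~\cite{wilf} and of Solomadin and Ustinovskiy~\cite{so-us} to obtain polynomial generators of $\OU$ which are projective toric varieties. Their constructions, like that of Johnston~\cite{john}, use long sequences of blow-ups, and \cite{so-us} ends by asking for generators with the fewest facets.

A toric variety never has $c_1=0$. However, one may conjugate some of the line bundles into which its stable tangent bundle splits, and L\"u and Wang~\cite{lu-wa} obtained non-bounding $SU$-manifolds by amending the complex structure in this way. L\"u and Panov~\cite[Theorem~4.19]{lu-pa} then proved that for each $n\ge5$ some quasitoric $SU$-manifold $M^{2n}$ has the least positive number $s_n$ possible for an $SU$-manifold, and so represents a polynomial generator of $\OSU\otimes\Z[\frac12]$. The range $n\ge5$ is optimal~\cite{b-p-r10}. These generators are connected sums of amended toric varieties, with no bound given on the number of summands. Generators made of linear combinations of Calabi--Yau hypersurfaces were found in~\cite{l-l-p}, and the subject is surveyed in~\cite{c-l-p}.

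Here we remove the connected sums. Our first result (Theorem~\ref{gen}) is that for every $n\ge5$ the least value of $s_n$ is attained on one amended generalised Bott manifold with at most three stages. The generator is thus a projective toric variety with $b_2\le3$. If $n$ is even and is not a power of~$2$, then no quasitoric $SU$-manifold with $b_2\le2$ attains this value.

We then pass from generators to all classes. Theorem~\ref{all} shows that every quasitoric $SU$-manifold of dimension $2n\ge10$ is $SU$-bordant, integrally, to an amended projective toric variety, namely a $\C P^3$-bundle over a toric base. Although there are infinitely many classes in each dimension, $b_2$ can be bounded in terms of~$n$. The best bound $\beta(n)$ satisfies
\[
  \log\beta(n)=\log\pp(n)+O(\log n)\sim\pi\sqrt{2n/3},
\]
where $\pp(n)$ is the number of partitions of~$n$. Allowing arbitrary quasitoric representatives does not change this estimate.

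Our basic manifolds are the twisted projective bundles of H\"ohn~\cite{hohn}, which Totaro~\cite{tota} related to flops and to the kernel of the elliptic genus. The proof of the first theorem combines congruences for binomial coefficients with a sieve argument and, for odd $n$, with Cauchy's lemma on four squares. The proof of the second uses the ring $\W$ of Conner and Floyd, blow-ups in the spirit of~\cite{john,wilf,so-us}, and Vinogradov's bound in Waring's problem.

\section{Toric manifolds, projectivisations and blow-ups}
Our reference for toric and quasitoric manifolds is~\cite{bu-pa}. From now on dimensions of manifolds are complex, while bordism groups keep their real grading.

By a \emph{toric manifold} we mean a nonsingular projective toric variety~$V$. Its invariant divisors correspond to the primitive vectors $a_1,\ldots,a_m$ of the fan. They define line bundles $\rho_i$ with $c_1(\rho_i)=v_i$, and the tangent bundle is stably isomorphic to $\rho_1\oplus\cdots\oplus\rho_m$. Choose signs $\eps_i=\pm1$, and replace $\rho_i$ by its conjugate whenever $\eps_i=-1$. This gives a stably complex structure with Chern roots $\eps_iv_i$, and we call the result an \emph{amended} toric manifold. Unless stated otherwise we keep the complex orientation, passing to the opposite stably complex structure if necessary.

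An amended toric manifold is an omnioriented quasitoric manifold. We recall the description of the latter.

\begin{theorem}[see {\cite[\S7.3]{bu-pa}}]\label{qt}
Let $M$ be an omnioriented quasitoric manifold over an $n$-polytope with $m$ facets, with characteristic $n\times m$-matrix~$\varLambda$. Then $H^*(M)$ is the quotient of $\Z[v_1,\ldots,v_m]$ by the monomials corresponding to sets of facets with empty intersection, and by the linear forms given by the rows of~$\varLambda$. We have $c(M)=\prod(1+v_i)$. For each vertex, the product of the $v_i$ over the facets containing it evaluates to $\pm1$, and the remaining $v_i$ form a basis of~$H^2(M)$.
\end{theorem}

These manifolds are simply connected, so they have a unique $SU$-structure when $c_1=0$.

The projectivisation of a sum of line bundles over a toric manifold is toric. Starting from a point and repeating this $k$ times, we obtain a \emph{$k$-stage generalised Bott manifold}; it has $b_2=k$. An example is $L(n_1,n_2)=\C P(\eta\oplus\underline\C^{n_2})$, where $\eta$ is the tautological line bundle over~$\C P^{n_1}$. Its cohomology ring is $\Z[w,u]/(w^{n_1+1},u^{n_2}(u-w))$, and its Chern roots are $w$ ($n_1+1$ times), $u-w$, and $u$ ($n_2$ times). We allow $n_1=0$ or $n_2=0$, which gives projective spaces.

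\begin{construction}\label{twist}
Let $B$ be a stably complex manifold of dimension~$d$. Let $L_1,\ldots,L_N$ be line bundles over $B$ with $c_1(L_i)=x_i$, where $N=2r$. Put $\eps_i=1$ for $i\le r$ and $\eps_i=-1$ for $i>r$. The stable tangent bundle of $\C P(L_1\oplus\cdots\oplus L_N)$ is the sum of $\mathcal TB$ and the bundles $\bar\gamma\otimes L_i$, where $\gamma$ is the tautological line bundle. Conjugate the last $r$ of these summands, keeping the orientation. We denote the resulting manifold of dimension $n=d+N-1$ by $\tP(x_1,\ldots,x_N)$. Its Chern roots are those of $B$ together with $\eps_i(v+x_i)$, where $v=c_1(\bar\gamma)$. Hence
\[
  c_1(\tP)=c_1(B)+\textstyle\sum_i\eps_ix_i.
\]
If $B$ is an amended toric manifold, then so is~$\tP$.
\end{construction}

\begin{lemma}\label{sn}
We have $s_n[\tP(x_1,\ldots,x_N)]=\langle F(x_1,\ldots,x_N),B\rangle$, where $F$ is the homogeneous part of degree $d$ of the series
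\[
  \frac{\sum_i\eps_i^n(1+x_i)^n}{\prod_j(1+x_j)}.
\]
The form $F$ is unchanged when the same quantity is added to all its variables.
\end{lemma}
\begin{proof}
The roots of $B$ do not contribute to $s_n$, since $d<n$. Integration along the fibre takes $v^{N-1+k}$ to the part of degree $k$ of $\prod(1+x_j)^{-1}$. Apply this to $\sum\eps_i^n(v+x_i)^n$. The last claim holds because tensoring all the $L_i$ with one line bundle does not change~$\tP$.
\end{proof}

\begin{construction}
A \emph{labelled} toric manifold is a toric manifold $X$ with a triple $(\eps_i,\lambda_i,\mu_i)\in\{\pm1\}\times\Z^2$ attached to each invariant divisor. The signs amend the complex structure. The integers define line bundles $L_1,L_2$ with first Chern classes $\sum\lambda_iv_i$ and $\sum\mu_iv_i$. We obtain a class $[X]\in\OU_{2d}(BT^2)$, where $d=\dim X$.
\end{construction}

The next lemma is a labelled version of Hitchin's blow-up formula~\cite[\S4.5]{hitc}; see also~\cite[\S2]{so-us}.

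\begin{lemma}\label{blow}
Let $X'$ be the blow-up of a labelled toric manifold $X$ along an invariant submanifold $Z$ of codimension $\ge2$ with normal bundle~$\nu$. Give the exceptional divisor any label $(\eps,\lambda,\mu)$. Then
\[
  [X']=[X]-[E],\qquad E=\C P(\nu\oplus\underline\C),
\]
where the divisor $\C P(\nu)\subset E$ has label $(-\eps,-\lambda,-\mu)$, and the other divisors of $E$ inherit the labels of the divisors of $X$ meeting~$Z$.
\end{lemma}
\begin{proof}
Classes in $\OU_*(BT^2)$ are determined by characteristic numbers. By the localisation formula, such a number is a sum over the maximal cones of the fan. If $w_i$ is the basis dual to the generators of a cone, its term is a polynomial in $\eps_iw_i$, $\sum\lambda_iw_i$ and $\sum\mu_iw_i$, divided by $\prod w_i$. Changing the sign of one generator together with its label changes only the sign of this term.

Let $\sigma$ be the cone corresponding to $Z$, and let $a_0$ be the sum of its generators. The blow-up removes the maximal cones containing $\sigma$, and adds those obtained from them by replacing one generator of $\sigma$ with~$a_0$. The fan of $E$ consists of the removed cones and of the added ones with $-a_0$ in place of~$a_0$. The formula follows.
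\end{proof}

\section{Unitary bordism}
In this section we show how to add certain labelled manifolds without leaving the class of toric manifolds, and estimate how many summands are needed. We fix $d\ge3$ and write $\varOmega=\OU_{2d}(BT^2)$. The letter $C$ denotes absolute constants, not necessarily equal.

\begin{construction}
Let $Z$ be a product of manifolds $L(n_1,n_2)$, possibly a point, and let $v_i$ be the classes of its invariant divisors. A \emph{block} is a labelled toric manifold
\[
  E=\C P(\nu_1\oplus\cdots\oplus\nu_r\oplus\underline\C^2)\to Z,
  \qquad r\ge1,\quad c_1(\nu_j)=-\textstyle\sum_ik_{ji}v_i,
\]
in which at least one of the two divisors corresponding to the trivial summands has sign~$+1$. It is \emph{basic} if all $k_{ji}$ are $0$ or~$1$. It is \emph{positive} if $\dim E=d$ and $1\le k_{ji}\le d+2$ for all $i,j$.

Let $E(t)$ be obtained from $E$ by adding $t$ to all the $k_{ji}$ and keeping the labels. If $\dim E\le d$, the characteristic numbers of $E(t)$ are polynomials in $t$ of degree at most~$d$. Therefore,
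\begin{equation}\label{interp}
  [E]\text{ is an integral linear combination of }[E(1)],\ldots,[E(d+1)].
\end{equation}
For a basic block of dimension $d$, the blocks on the right are positive.
\end{construction}

\begin{lemma}\label{basic}
Let $V$ be a product of manifolds $L(n_1,n_2)$ with $\dim V\ge2$, labelled with all signs $+1$. Then $[V]$ is a sum, with signs, of at most four basic blocks. If all $\lambda_i,\mu_i$ vanish on $V$, they may be taken to vanish on these blocks.
\end{lemma}
\begin{proof}
If $V$ has a factor $\C P^k$ with $k\ge2$, or a factor $L(n_1,n_2)$ with $n_2\ge2$, then $V$ is itself a basic block. A factor $L(n_1,1)$ with $n_1\ge1$ is the blow-up of $\C P^{n_1+1}$ at a point, so Lemma~\ref{blow} gives a difference of two basic blocks. In the remaining case $V$ has a factor $\C P^1\times\C P^1$. This is joined to $\C P^2$ by one blow-up and two blow-downs, and we apply Lemma~\ref{blow} three times, labelling the new divisor $(1,0,0)$. Each block obtained has at most one sign~$-1$.
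\end{proof}

The $\OU$-module $\OU_*(BT^2)$ is free on the manifolds $\C P^i\times\C P^j$ with their two Hopf bundles. Let $\F_s\subset\varOmega$ be spanned by the terms with $i+j\le s$. It contains every manifold whose line bundles are pulled back from a manifold of dimension~$s$. For $\tau\in\Z$, let $T_\tau\colon\varOmega\to\varOmega$ raise both line bundles to the power~$\tau$. This operator preserves positive blocks and acts on $\F_s/\F_{s-1}$ as multiplication by~$\tau^s$. The operator $T_0$ is a projection onto $\F_0=\OU_{2d}$.

\begin{lemma}\label{short}
The group $\F_0$ is generated by at most $d^C\pp(d)$ positive blocks. Every element of $\Ker T_0$ is a sum, with signs, of at most $d^C\pp(d)$ positive blocks.
\end{lemma}
\begin{proof}
The manifolds $L(n_1,n_2)$ generate the ring $\OU$ by~\cite[Theorem~3.8]{lu-pa}. So for each prime $p$ we can choose among them polynomial generators of $\OU\otimes\Z_{(p)}$. In dimensions up to $e$, projective spaces serve for all $p>e+1$. Hence $\OU_{2e}$ is generated by at most $(e+1)\pp(e)$ products $V$ of manifolds $L(n_1,n_2)$.

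We claim that for $0\le s\le d$ the group $\F_s/\F_{s-1}$ is generated by at most $d^C\pp(d)$ elements $z_\alpha\in\F_s$, each of which is a signed sum of at most three positive blocks. This group is generated by the products $V\times\C P^i\times\C P^j$ with $i+j=s$ and $\dim V=d-s$.

If $s\le d-2$, we apply Lemma~\ref{basic} to~$V$. This replaces each product by basic blocks $E$ whose line bundles come from the factor $\C P^i\times\C P^j$ of the base. All the $E(t)$ then lie in $\F_s$, and the claim follows from~\eqref{interp}. In particular, we obtain the first statement of the lemma.

If $s\ge d-1$, we apply Lemma~\ref{basic} and~\eqref{interp} to $\C P^i\times\C P^j$ instead, obtaining blocks $E(t)$ of dimension~$s$. This settles the case $s=d$. For $s=d-1$ the generators are $\C P^1\times E(t)\in\F_s$. These are blocks whose $k_{ji}$ vanish on the two divisors of~$\C P^1$. Replace these zeros by $t'$ and call the result $E_{t'}$. Its class depends on $t'$ affinely, so $[E_0]=2[E_1]-[E_2]$, where $E_1$ and $E_2$ are positive. This proves the claim.

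By Vinogradov's theorem~\cite[Ch.~5]{vaug}, every sufficiently large integer is a sum of at most $Cs^2$ positive $s$th powers. Adding one large power first, we see that every integer is a sum of at most $Cs^2+1$ terms $\pm\tau^s$. Now let $z\in\F_s\cap\Ker T_0$ with $s\ge1$. Write $z\equiv\sum c_\alpha z_\alpha$ modulo $\F_{s-1}$, and expand each $c_\alpha$ in this way. Subtracting from $z$ the corresponding elements $\pm(T_\tau z_\alpha-T_0z_\alpha)$, we arrive in $\F_{s-1}\cap\Ker T_0$. After at most $d$ such steps we reach $\F_0\cap\Ker T_0=0$.
\end{proof}

\begin{proposition}\label{glue}
For any positive blocks $E_1,\ldots,E_k$ there is a labelled toric manifold $X$ with
\[
  [X]=-[E_1]-\cdots-[E_k],\qquad b_2(X)\le2+Cd^3k.
\]
\end{proposition}
\begin{proof}
We first construct a toric manifold $Y$ of dimension $d-1$ containing the base $Z_l$ of each $E_l$ as an invariant submanifold, with the prescribed normal bundle $\nu_1\oplus\cdots\oplus\nu_r$. We also require that no invariant divisor of $Y$ meets two of the~$Z_l$.

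Blow up $\C P^{d-1}$ at fixed points $k$ times, so that the fan has at least $k$ maximal cones, and choose $k$ of them. In each chosen cone, replace the generators one after another by the sum of the current generators; each replacement is a blow-up of a point. We obtain $k$ maximal cones which pairwise meet only at the origin. Each $Z_l$ will be built by subdividing cones inside one of them, so the $k$ constructions do not interfere.

Suppose an invariant submanifold $Z$ corresponds to a cone with generators $c_j$, and write its normal line bundles as $c_1(\nu_j)=-\sum k_{ji}v_i$. Let $a_i$ be the adjacent vector of the fan corresponding to~$v_i$. We use two operations.
\begin{itemize}
\item[(i)] Blow up the cone spanned by $c_j$ and~$a_i$. In the star of the cone of $Z$ this replaces $a_i$ with $a_i+c_j$. So $Z$ is unchanged, and $k_{ji}$ increases by~$1$.
\item[(ii)] Blow up the cone spanned by $c_1,\ldots,c_{e+1}$, and pass to the cone in which these vectors are replaced by their sum. Then $Z$ is replaced by $\C P(\nu_1\oplus\cdots\oplus\nu_{e+1})$, with normal bundle $\gamma\oplus\nu_{e+2}\oplus\nu_{e+3}\oplus\cdots$.
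\end{itemize}
The manifold $Z_l$ is obtained from a point by steps $Z\mapsto\C P(\theta\oplus\underline\C^e)$, where $c_1(\theta)$ is $0$ or some $-v_i$. We carry out these steps starting from the fixed point of the chosen cone, keeping all $k_{ji}\in\{0,1\}$ between steps. Using (i), arrange that
\[
  c_1(\nu_1)=c_1(\theta)-\textstyle\sum_iv_i,\qquad
  c_1(\nu_2)=\cdots=c_1(\nu_{e+1})=-\sum_iv_i,
\]
and then apply~(ii). The new submanifold is $\C P(\theta\oplus\underline\C^e)$. We have $c_1(\gamma)=c_1(\nu_2)-v'$, where $v'$ is the class of one of its new divisors, so again all $k_{ji}\in\{0,1\}$. There are always enough normal summands, because $Z_l$ is to have codimension $r\ge1$. Having reached $Z_l$, we use (i) to raise the $k_{ji}$ to their prescribed positive values. Since $Z_l$ has at most $2d$ invariant divisors, this takes at most $Cd^3$ blow-ups in all.

The two divisors of $E_l$ corresponding to the trivial summands are linearly equivalent, so we may assume that one of them has label $(1,0,0)$. Give the divisors of $Y$ meeting $Z_l$ the labels of the corresponding divisors of $E_l$, and label the others arbitrarily. Label the points $0,\infty\in\C P^1$ by $(1,0,0)$ and $(-1,0,0)$. This labelled $\C P^1$ bounds, so $[Y\times\C P^1]=0$. Let $X$ be the blow-up of $Y\times\C P^1$ along the disjoint submanifolds $Z_l\times\{0\}$. Label each exceptional divisor by the negative of the remaining label of $E_l$, and apply Lemma~\ref{blow}.
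\end{proof}

\section{Special unitary bordism}
\subsection*{Basics}
Put $m_n=p$ if $n+1$ is a power of a prime $p$, and $m_n=1$ otherwise. The number $g_n=m_nm_{n-1}$ is square-free.

Let $\partial\colon\OU_{2n+2}\to\OSU_{2n}$ take a manifold to a submanifold dual to its determinant line bundle, with the induced $SU$-structure. This map is $\OSU$-linear, and $\partial[\C P^1]=2$. We use the same letter for its composite with the forgetful map to~$\OU$. Let $\W\subset\OU$ consist of the classes for which all Chern numbers containing the factor $c_1^2$ vanish.

\begin{theorem}[see \cite{co-fl,ston,c-l-p}]\label{struct}\
\begin{itemize}
\item[(a)] The kernel of $\OSU\to\OU$ is the torsion subgroup, and it is annihilated by~$2$.
\item[(b)] $\OSU\otimes\Z[\frac12]=\Z[\frac12][y_n\colon n\ge2]$ with $\deg y_n=2n$. For $n\ge3$, the least positive value of $s_n$ on $\OSU_{2n}$ is $g_n$ if $n$ is odd and $2g_n$ if $n$ is even. Any class attaining it may be taken as~$y_n$.
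\item[(c)] With the product $a*b=ab+2[\C P^1\times\C P^1-\C P^2]\,\partial a\,\partial b$, the group $\W$ is a polynomial ring $\Z[x_1,x_n\colon n\ge3]$. Here $x_1=[\C P^1]$, and $x_n$ is any class in $\W_{2n}$ with $s_n(x_n)=g_n$.
\end{itemize}
\end{theorem}

We also need the complex elliptic genus $\varphi$ of Krichever and H\"ohn, a ring homomorphism from $\OU$ to a $\Q$-algebra.

\begin{theorem}[\cite{kric,hohn}, see {\cite[\S\S3--4]{tota}}]\label{rigid}
The values of $\varphi$ on $\C P^1$, $y_2$, $y_3$, $y_4$ are algebraically independent. If $M\to E\to B$ is a bundle of stably complex manifolds with compact connected structure group, and $M$ is an $SU$-manifold, then $\varphi(E)=\varphi(M)\varphi(B)$.
\end{theorem}

We write $[z^k]f$ for the coefficient of $z^k$ in $f$, and put
\[
  D_{l,k}(a)=[z^k]\,(1+z)^{-a}\bigl((1+z)^l-1\bigr)=\binom{l-a}k-\binom{-a}k.
\]
For a prime $p$ and $l\ge2$, let $q_p(l)$ be the largest power of $p$, possibly $1$, which is a proper divisor of~$l$. Part (c) of the next lemma is known~\cite[\S9]{bu-us}.

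\begin{lemma}\label{binom}\
\begin{itemize}
\item[(a)] Let $f\in z^j\Z[z]$, and let $a$ run over at least $k-j+1$ consecutive integers. The greatest common divisor of the numbers $[z^k](1+z)^{-a}f$ divides each coefficient of $f$ of degree $\le k$.
\item[(b)] If $q=q_p(l)$, then $\ord_p\binom lq=\ord_pm_{l-1}$.
\item[(c)] For $n\ge5$, the number $\gcd\{\binom{n+1}a\colon2\le a\le n-1\}$ divides~$g_n$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $a_0$ be the largest value of~$a$. Successive differences give the numbers $[z^k]z^i(1+z)^{-a_0}f$ for $0\le i\le k-j$. So the divisor in question divides all coefficients of $(1+z)^{-a_0}f$ of degree $\le k$. Now multiply by $(1+z)^{a_0}$.

(b) We have $\binom lq=\frac lq\binom{l-1}{q-1}$, and the last factor is $1$ modulo $p$ by Lucas' theorem.

(c) Fix a prime~$p$. If $n$ or $n+1$ equals $p^s$, take $a=p^{s-1}$ for $s>1$ and $a=2$ for $s=1$. Then $\ord_p\binom{n+1}a=1$, by (b) and $\binom{n+1}a=\frac{n+1}{n+1-a}\binom na$ in the first case, and directly in the second. Otherwise take for $a$ the largest power of $p$ not exceeding $n+1$, or $a=2$ if $p>n+1$. Then $p\nmid\binom{n+1}a$ by Lucas' theorem.
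\end{proof}

\subsection*{Toric representatives for polynomial generators of $\OSU\otimes\Z[\frac12]$}
We begin with the dimensions not covered by the general argument.

\begin{example}\label{small}
Let $n$ be odd and $c_1(B)=-y$. Then $M=\tP(y,z_2,\ldots,z_r,0,z_2,\ldots,z_r)$ is an $SU$-manifold, and Lemma~\ref{sn} gives
\[
  s_n[M]=\Bigl\langle\frac{(1+y)^n-1}{1+y}\prod_j(1+z_j)^{-2},B\Bigr\rangle.
\]
The classes $z_j$ not mentioned below are zero.

Take $B=\C P^2$ with Chern roots $w,-w,-w$, so that $y=w$, and let $z_2=\tau w$. Then $s_n=\frac{n(n-3)}2-2n\tau$. We obtain $s_5=5$ and $s_7=14$ for $\tau=0$, and $s_{13}=13$ for $\tau=2$.

Take $B=L(1,1)$ with roots $w,-w,u-w,-u$, so that $y=w$, and let $z_2=\tau u$. Then $s_5=-10\tau$.

Take $B=L(2,2)$ with roots $w,-w,-w,w-u,u,-u$, so that $y=u$. The monomials $u^4$, $u^3w$, $u^2w^2$ all evaluate to~$1$. For $n=9$, $z_2=2u$, $z_3=-2w$, and for $n=11$, $z_2=2u-w$, we obtain respectively
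\begin{align*}
  s_9&=\bigl\langle(9u+27u^2+57u^3+69u^4)(1+2u)^{-2}(1-2w)^{-2},B\bigr\rangle\\
     &=-288+216+0+69=-3,\\
  s_{11}&=\bigl\langle(11u+44u^2+121u^3+209u^4)(1+2u-w)^{-2},B\bigr\rangle\\
     &=-88+132-242+209=11.
\end{align*}
Reversing the orientation for $n=9$, we have $s_n=g_n$ for $n=5,7,9,11,13$. For $n=6$, the $3$-stage manifold $\widetilde N(2,3)$ of~\cite[\S4]{lu-pa} has $s_6=14=2g_6$.
\end{example}

From here to Lemma~\ref{odd} we assume that $n$ is even and $\ge8$, or odd and $\ge15$. We put
\[
  d=2k-1,\ 2k,\ 2k+1,\ 2k\qquad\text{for}\qquad n=4k,\ 4k+1,\ 4k+2,\ 4k+3
\]
respectively, except that $d=8$ for $n=15$. Then $N=n+1-d$ is even, $N\ge6$, and $n/3<d\le N$. If $n$ is even, then $d\ge(n+1)/3$ and $\gcd(n,N)$ divides~$4$. If $n$ is odd, then $d\ge8$.

We regard the form $F$ of Lemma~\ref{sn} as a function of $\xi\in\Z^N$, and put
\[
  \delta(\xi)=\gcd\Bigl(F(\xi),\frac{\partial F}{\partial\xi_1}(\xi),\ldots,\frac{\partial F}{\partial\xi_N}(\xi)\Bigr),\qquad
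  A_c=\Bigl\{\xi\in\Z^N\colon\sum_i\eps_i\xi_i=c\Bigr\}.
\]
For $0<a<N$, choose a vector $\one_a$ with $a$ ones and $N-a$ zeros which lies in $A_1$ if $a$ is odd and in $A_2$ if $a$ is even. For odd $n$ and $\one_a\in A_c$ we have
\begin{equation}\label{Fodd}
  F(\one_a)=c\,D_{n,d}(a).
\end{equation}
For even $n$ we have
\begin{equation}\label{Feven}
  F(\one_a)=a\binom{n-a}d+(N-a)\binom{-a}d=\frac{a(N-a)}d\,D_{n+1,d-1}(a+1).
\end{equation}

\begin{lemma}\label{local}
For each odd prime $p$ there is $a$ with $\ord_p\delta(\one_a)\le\ord_pg_n$. There is an odd $a$ with $\ord_2F(\one_a)\le\ord_2g_n$.
\end{lemma}
\begin{proof}
For $n=15$ this follows from $g_{15}=2$, $D_{15,8}(1)=3002$ and $D_{15,8}(2)=1278$, as the last two numbers have greatest common divisor~$2$. We assume $n\ne15$, so that $d<N$.

\smallskip
\noindent\textbf{Case 1} ($p$ odd, $n$ odd). Here $q=q_p(n)\le n/3\le d$, and $a$ takes $N-1\ge d$ values. By Lemma~\ref{binom}(a), the greatest common divisor of the $D_{n,d}(a)$ divides $\binom nq$. Now apply Lemma~\ref{binom}(b) and~\eqref{Fodd}.

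\smallskip
\noindent\textbf{Case 2} ($p$ odd, $n$ even, $p\nmid N$). Here $q=q_p(n+1)\le d$. In fact $q<d$, since $q=d$ would give $p\mid N$. The form $F$ is symmetric, so its partial derivatives at $\one_a$ take one value $F'$ at the ones and one value $F''$ at the zeros. Homogeneity gives $aF'=d\cdot F(\one_a)$, and translation invariance gives $aF'+(N-a)F''=0$. Hence $F'-F''=ND_{n+1,d-1}(a+1)$ by~\eqref{Feven}. We conclude as in Case~1, using $\binom{n+1}q$.

\smallskip
\noindent\textbf{Case 3} ($p$ odd, $n$ even, $p\mid N$). The middle expression in~\eqref{Feven} vanishes for $a=0$ and $a=N$. It equals $[z^d](1+z)^{-a}f$, where
\begin{align*}
  f&=(n+1)\bigl((1+z)^n+1\bigr)-(d+1)\frac{(1+z)^{n+1}-1}z\\
   &=(1-d)(n+1)+\sum_{j\ge1}(j-d)\binom{n+1}{j+1}z^j.
\end{align*}
By Lemma~\ref{binom}(a) with $0\le a\le N$, it suffices to find a coefficient of $f$ of degree $\le d$ whose $p$-adic order is $\ord_pm_n$. Let $q=q_p(n+1)\le d$. If $q=1$, take the constant term; here $d-1=n-N$ is prime to $p$, because $\gcd(n,N)\mid4$. If $q>1$, then $p\mid d$, and we take $j=q-1$, for which $j-d\equiv-1\bmod p$.

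\smallskip
\noindent\textbf{Case 4} ($p=2$). Let $l$ be the even one of $n,n+1$, and let $e$ be the even one of $d-1,d$. Put $a=2b-1$ with $1\le b\le N/2$. Up to an odd factor, $F(\one_a)$ equals
\begin{align*}
  &[z^e](1+z)^{-2b}\bigl((1+z)^l-1-z\bigr)&&\text{for odd }n,\\
  &[z^e](1+z)^{-2b}\bigl((1+z)^l(1+z)-1\bigr)&&\text{for even }n.
\end{align*}
Both numbers are congruent to $D_{l/2,e/2}(b)$ modulo~$2$.

Suppose $l$ is not a power of $2$, and let $q=q_2(l/2)$. If $4\nmid l$, then $q=1$. Otherwise $l\ge12$ and $q\le l/6\le l/4-1=e/2$. In both cases Lemma~\ref{binom} shows that some $D_{l/2,e/2}(b)$ is odd.

If $l$ is a power of $2$, then $g_n$ is even and $e=l/2-2\equiv2\bmod4$. We have $(1+z)^l\equiv1$ modulo $(4,z^{l/2})$. So for $b=1$ the two displayed numbers are congruent to $e$ and $-e$ modulo~$4$, and their $2$-adic order is~$1$.
\end{proof}

\begin{lemma}\label{sqfree}
The form $F$ has no repeated factor over $\C$, and it does not vanish identically on~$A_0$. If $n$ is odd, then $F$ takes both signs on~$A_0$.
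\end{lemma}
\begin{proof}
Let $h_k$ denote the complete symmetric polynomials and $p_k$ the power sums in the~$\xi_i$.

Let $n$ be even. Then $F=\sum_j(-1)^{d-j}\binom njp_jh_{d-j}$, where $p_0=N$. As a polynomial in $p_1,\ldots,p_d$, it contains $p_d$ with the nonzero constant coefficient $\binom nd-\frac Nd$. The functions $p_1,\ldots,p_N$ are local coordinates wherever the $\xi_i$ are distinct, so $F$ has no critical points there. A repeated factor would therefore make $F$ vanish on a hyperplane $\xi_i=\xi_j$, and by symmetry on all of them. But \eqref{Feven} gives $F(\one_1)>0$ and $F(\one_2)>0$, since $N\ge6$. The first inequality is a contradiction. The second shows that $F\ne0$ on $A_0$, as $A_0$ contains a permutation of~$\one_2$.

Let $n$ be odd, so $N\ge8$. Denote the standard basis of $\Z^N$ by $e_i$, and put $e_+=e_1-e_2$ and $e_-=e_{r+1}-e_{r+2}$. These vectors lie in $A_0$, and
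\[
  F(e_+)=-F(e_-)=[z^d]\frac{(1+z)^n+(1-z)^n-2}{1-z^2}>0.
\]
On the subspace $\xi_r=\xi_N=0$ we have $\partial F/\partial\xi_r-\partial F/\partial\xi_N=-2nh_{d-1}$. A repeated factor of $F$ would restrict to a common factor of $F$ and $h_{d-1}$ on this subspace. A complete symmetric polynomial of positive degree in three or more variables is irreducible over~$\C$, by a special case of the theorem of Dvornicich and Zannier~\cite{dv-za}. So $h_{d-1}$ would divide $F$ on the subspace. This is impossible, because $h_{d-1}(e_+)=0$.
\end{proof}

The next lemma is an elementary instance of the sieve for coprime values of polynomials; compare~\cite{poon}.

\begin{lemma}\label{sieve}
Let $\zeta\in A_0$ with $F(\zeta)\ne0$. There are $\xi^0\in A_1$ and arbitrarily large integers $\tau$ such that $\xi=\xi^0+\tau\zeta$ satisfies
\[
  \delta(\xi)\mid g_n,\qquad\ord_2F(\xi)\le\ord_2g_n.
\]
\end{lemma}
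\begin{proof}
Let $S$ be the finite set of primes which are $\le d$ or divide $g_nF(\zeta)$. For $p\in S$, take the vector $\one_a\in A_c$ given by Lemma~\ref{local}; then $c$ is prime to~$p$. Since $g_n$ is square-free, every $\xi\in A_1$ congruent to $c^{-1}\one_a$ modulo $p^2$ satisfies the required conditions at~$p$. The points of $A_1$ satisfying these congruences for all $p\in S$ form a coset of a subgroup of finite index in~$A_0$. This coset is Zariski dense in the complex affine hyperplane $H$ spanned by~$A_1$.

By Lemma~\ref{sqfree}, the common zeros of $F$ and its derivatives form a cone of codimension $\ge2$. This cone meets $H$ in codimension $\ge2$. Hence we can choose $\xi^0$ in the coset so that the complex line $\xi^0+\tau\zeta$ misses the cone. The restrictions of $F$ and its derivatives to this line generate an ideal of $\Z[\tau]$ containing an integer $R\ne0$. So $\delta(\xi^0+\tau\zeta)$ divides $R$ for all $\tau\in\Z$.

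For a prime $p\notin S$, the polynomial $F(\xi^0+\tau\zeta)$ has degree $d<p$ and leading coefficient prime to $p$, so some residue modulo $p$ is not a root. Choose $\tau$ in such a residue class for each prime $p\mid R$ outside $S$, and $\tau\equiv0\bmod p^2$ for $p\in S$.
\end{proof}

We now build the towers. Write
\[
  F(\xi+t)=F(\xi)+\ell_\xi(t)+Q_\xi(t)+\cdots,
\]
where $\ell_\xi$ is linear and $Q_\xi$ is quadratic in~$t$. For $\xi\in A_1$ we have $\Z^N=A_0\oplus\Z\xi$ and $\ell_\xi(\xi)=d\cdot F(\xi)$. Therefore,
\begin{equation}\label{ideal}
  \ell_\xi(A_0)+F(\xi)\Z=\delta(\xi)\Z.
\end{equation}

\begin{lemma}\label{even}
For even $n\ge8$, some amended $3$-stage generalised Bott manifold has $c_1=0$ and $s_n=2g_n$.
\end{lemma}
\begin{proof}
Let $B=\C P(\mathcal O(k)\oplus\mathcal O(k)\oplus\underline\C^{d-2})$ over $\C P^1$. Its Chern roots are $w$ (twice), $u+kw$ (twice) and $u$ ($d-2$ times). The monomials $u^{d-1}w$ and $u^d$ evaluate to $1$ and~$-2k$. As $d$ is odd, we can amend $B$ so that $c_1(B)=-u$.

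Take $\xi$ from Lemma~\ref{sieve} and $t\in A_0$, and put $x_i=\xi_iu+t_iw$. Then $\tP(x_1,\ldots,x_N)$ is an $SU$-manifold with $s_n=\ell_\xi(t)-2kF(\xi)$. By~\eqref{ideal}, these numbers include all multiples of $2\delta(\xi)$, and in particular~$2g_n$.
\end{proof}

For odd $n$ the first stage will be $\C P^2$, and $s_n$ will be quadratic in the parameters.

\begin{lemma}\label{odd}
For odd $n\ge15$, some amended $3$-stage generalised Bott manifold has $c_1=0$ and $s_n=g_n$.
\end{lemma}
\begin{proof}
\emph{The base.} Let $b$ be odd and $h\ge3b^2$. We first find integers $k_2,\ldots,k_5$ with sum $b$ and with sum of squares $a=2h-5b^2$; this is Cauchy's lemma. The number $4a-b^2$ is positive and is $3$ modulo~$8$, so it equals $X^2+Y^2+Z^2$ with $X,Y,Z$ odd. Choose the sign of $Z$ so that $4\mid b+X+Y+Z$. The four numbers $\frac14(b\pm X\pm Y\pm Z)$ with an even number of minus signs are then as required.

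Put $k_1=b$ and $k_j=0$ for $5<j\le d-1$. Let $B=\C P(\bigoplus_j\mathcal O(k_j))$ over $\C P^2$. The monomials $u^{d-2}w^2$, $u^{d-1}w$ and $u^d$ evaluate to
\[
  1,\qquad-\textstyle\sum k_j=-2b,\qquad\frac12\bigl((\sum k_j)^2+\sum k_j^2\bigr)=h.
\]
Give the three roots $w$ the signs $+,-,-$. Among the roots $u+k_jw$, give $d/2$ the sign $-$, including those with $2\le j\le5$, and the others the sign $+$, including the one with $j=1$. This is possible since $d\ge8$, and it yields $c_1(B)=-u-w$.

For $\xi,t\in A_1$ and $x_i=\xi_iu+t_iw$, the manifold $\tP(x_1,\ldots,x_N)$ is therefore an $SU$-manifold with
\begin{equation}\label{quad}
  s_n=Q_\xi(t)-2b\,\ell_\xi(t)+hF(\xi).
\end{equation}
By Theorem~\ref{struct}(b), all these numbers are divisible by~$g_n$. In particular, $g_n$ divides $F(\xi)$ and $Q_\xi(t)-2\ell_\xi(t)$.

\emph{The choice of $\xi$.} By Lemma~\ref{sqfree}, there are $e_\pm\in A_0$ with $F(e_-)<0<F(e_+)$. The polynomial $f(s)=F(e_-+se_+)$ is negative at $0$. It tends to $+\infty$ in both directions, as $d$ is even. So it cannot be concave on the maximal interval around $0$ where it is negative, and there is a rational $s$ with $f(s)<0<f''(s)$. Clearing denominators, we obtain $\zeta\in A_0$ with $F(\zeta)<0<Q_\zeta(e_+)$. Apply Lemma~\ref{sieve} to $\zeta$. For large $\tau$, the resulting vector $\xi$ also satisfies $F(\xi)<0<Q_\xi(e_+)$.

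\emph{The choice of $t$, $b$ and $h$.} By~\eqref{ideal}, there is $t'\in A_0$ with $\gcd(\ell_\xi(t'),F(\xi))=\delta(\xi)$. Put $t=\xi+t'+jF(\xi)e_+$, where $j$ is a large integer. Then $\ell_\xi(t)\equiv\ell_\xi(t')\bmod F(\xi)$, so the two conclusions of Lemma~\ref{sieve} show that $\gcd(4\ell_\xi(t),F(\xi))$ divides~$g_n$. Hence the congruence
\[
  Q_\xi(t)-2\ell_\xi(t)-4b'\ell_\xi(t)\equiv g_n\mod F(\xi)
\]
has a solution with $0\le b'<|F(\xi)|$. Put $b=2b'+1$, and define the integer $h$ by equating~\eqref{quad} to~$g_n$. As $j\to\infty$, the number $b$ stays bounded, while $h\sim-j^2F(\xi)Q_\xi(e_+)\to+\infty$. So $h\ge3b^2$ for large $j$, and the base $B$ exists.
\end{proof}

\begin{lemma}\label{lower}
Let $M$ be a quasitoric $SU$-manifold of even dimension $n$ with $b_2(M)\le2$. Then $4\mid s_n[M]$.
\end{lemma}
\begin{proof}
By Theorem~\ref{qt}, the $n+b_2$ classes $v_i$ are nonzero modulo $2$, and their sum is zero. This excludes $b_2=1$. For $b_2=2$, the three nonzero elements of $H^2(M;\Z_2)$ occur among the $v_i$ with multiplicities of equal parity. The multiplicities add up to $n+2$, so they are all even. We can thus group the $v_i$ into pairs congruent modulo~$2$. As $n$ is even, each pair contributes $2v_i^n$ modulo $4$ to $s_n=\sum v_i^n$. Finally, $v_i^n\equiv\mathit{Sq}^2(v_i^{n-1})=w_2(M)v_i^{n-1}=0\bmod2$ by the Wu formula.
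\end{proof}

This brings us to the first main result.

\begin{theorem}\label{gen}
For every $n\ge5$ there is a generalised Bott manifold $M_n$ of complex dimension $n$ with at most three stages, and an amended stably complex structure on it, such that $c_1(M_n)=0$ and
\[
  s_n[M_n]=\begin{cases}m_nm_{n-1}&\text{if $n$ is odd},\\
  2m_nm_{n-1}&\text{if $n$ is even}.\end{cases}
\]
These projective toric manifolds have $b_2\le3$ and represent polynomial generators of $\OSU\otimes\Z[\frac12]$. If $n$ is even and is not a power of $2$, then every quasitoric $SU$-manifold with this value of $s_n$ has $b_2\ge3$.
\end{theorem}
\begin{proof}
The manifolds are given by Example~\ref{small} and Lemmata~\ref{even} and~\ref{odd}. They are generators by Theorem~\ref{struct}(b). If $n$ is even and is not a power of $2$, then $g_n$ is odd, so Lemma~\ref{lower} gives the last statement.
\end{proof}

\subsection*{Toric representatives for all quasitoric classes}
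Let $\mathcal Q_n\subset\OSU_{2n}$ be the set of classes containing a quasitoric $SU$-manifold. From now on $N=4$ and $d=n-3$. We use two objects built from Construction~\ref{twist}.

The first is the ideal $I\subset\OU$ spanned by all manifolds $\tP(x_1,x_2,x_3,x_4)$ over all stably complex bases. The fibre is a $\C P^3$ with total Chern class $(1-v^2)^2$, which is an $SU$-manifold with zero Chern numbers. So $\varphi(I)=0$ by Theorem~\ref{rigid}.

The second is the homomorphism
\[
  \varPhi\colon\OU_{2d}(BT^2)\to\OSU_{2n},\qquad
  (B,L_1,L_2)\mapsto\tP\bigl(x_1,\,x_2,\,c_1(B)+x_1+x_2,\,0\bigr).
\]
Here the third line bundle is $\det\mathcal TB\otimes L_1\otimes L_2$, which gives a canonical $SU$-structure on the total space.

The determinant bundle of any $\tP(x_1,\ldots,x_4)$ is pulled back from the base. We can therefore compute $\partial$ by restricting $\tP$ to a dual submanifold of the base. Tensoring the four bundles with $L_4^{-1}$, we see that
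\begin{equation}\label{dI}
  \partial(I)\subset\operatorname{Im}\varPhi.
\end{equation}

Put $K=\W\cap\Ker\varphi$, and let $y\in\OSU_{10}$ be the class with $s_5(y)=5$ from Example~\ref{small}. After inverting $2$, the next lemma is close to results of Totaro~\cite[Theorem~6.1]{tota} and Bakuradze~\cite[\S4]{baku}.

\begin{lemma}\label{kernel}
The generators of $\W$ can be chosen so that $x_5=y$ and $K$ is the ideal $(x_5,x_6,\ldots)$ of~$\W$. Moreover, $K\subset I$.
\end{lemma}
\begin{proof}
Let $n\ge6$, and let $e$ generate the group $s_n(I\cap\OU_{2n})$. Take as base a product of four projective spaces of dimensions $a_i$, with their hyperplane classes. Lemma~\ref{sn} shows that
\[
  e\ \text{ divides }\ \sum_i\eps_i^n(-1)^{a_i}\binom{n-1}{a_i}\qquad\text{whenever }\ \sum_ia_i=n-3.
\]
Comparing $(a,0,c,0)$ with $(a-1,1,c,0)$, we obtain $(-1)^a\binom na\equiv-n\bmod e$ for $1\le a\le n-3$. Hence $e\mid\binom{n+1}a$ for $2\le a\le n-3$, and by symmetry for $2\le a\le n-1$. By Lemma~\ref{binom}(c), $e$ divides~$g_n$.

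The same values of $s_n$ occur on $I\cap\W$. Indeed, let $\tP\to B$ have first Chern class $\kappa\in H^2(B)$. Let $B'\subset B\times\C P^1$ be dual to $\kappa+w$, where $w$ generates $H^2(\C P^1)$, and let $\tP'$ be the pullback of $\tP$ to~$B'$. Then $c_1(\tP')=\kappa+2w-(\kappa+w)=w$, so $[\tP']\in\W$. Also $s_n[\tP']=s_n[\tP]$ by Lemma~\ref{sn}. We can thus choose the generators $x_n$ of $\W$ in $I$ for all $n\ge5$, with $x_5=y$.

By~\eqref{dI} and the formula for the product $*$, the group $I\cap\W$ is an ideal of~$\W$. So $(x_5,x_6,\ldots)\subset I\cap\W\subset K$, and $\varphi$ induces a surjection of graded groups $\Z[x_1,x_3,x_4]\to\varphi(\W)$. The group $\W$ contains all monomials in $y_2,y_3,y_4$ and their products with $[\C P^1]$. Their images under $\varphi$ are linearly independent by Theorem~\ref{rigid}, and they are counted by the series
\[
  \frac{1+t}{(1-t^2)(1-t^3)(1-t^4)}=\frac1{(1-t)(1-t^3)(1-t^4)}.
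\]
This is also the Poincar\'e series of $\Z[x_1,x_3,x_4]$. The surjection is therefore injective, and $K=(x_5,x_6,\ldots)$.
\end{proof}

\begin{lemma}\label{QdK}
We have $\mathcal Q_n\subset\partial K$.
\end{lemma}
\begin{proof}
Let $M$ be a quasitoric $SU$-manifold. Consider the circle subgroup fixing one characteristic submanifold; it preserves the stably complex structure. Form the bundle $E=S^3\times_{S^1}M\to S^2$, where $S^2$ has the stably trivial structure. The class $c_1(E)$ vanishes on the fibre, so it is pulled back from~$S^2$. At a vertex of the chosen submanifold the weights of the circle are $\pm1,0,\ldots,0$. Restricting $c_1(E)$ to the corresponding section, we see that it comes from a generator of $H^2(S^2)$.

Hence $[E]\in\W$, and the fibre is dual to $\pm c_1(E)$. The $SU$-structure on $M$ is unique, so $\partial[E]=\pm[M]$. Finally, $\varphi(E)=\varphi(M)\varphi(S^2)=0$ by Theorem~\ref{rigid}, as $S^2$ bounds.
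\end{proof}

Proposition~\ref{glue} only adds blocks with one sign. The other sign comes from a symmetry of~$\varPhi$. Let $\iota$ be the endomorphism of $\OU_{2d}(BT^2)$ which replaces $L_1$ by $(\det\mathcal TB\otimes L_1)^{-1}$. It preserves positive blocks, and $T_0\iota=T_0$.

\begin{lemma}\label{sign}
For every $z$ we have $2\varPhi(z+\iota z)=0$.
\end{lemma}
\begin{proof}
The substitution $v\mapsto-v$ identifies the cohomology rings and the Chern roots of $\tP(x_1,x_2,x_3,x_4)$ and $\tP(-x_3,-x_4,-x_1,-x_2)$. It changes the sign of $v^3$, so the two manifolds have opposite Chern numbers. If the first is $\varPhi(z)$, then adding $x_2$ to all four arguments of the second turns it into $\varPhi(\iota z)$. Now apply Theorem~\ref{struct}(a).
\end{proof}

Let $r_n$ be the number of partitions of $n$ with all parts $\ge2$ and at least one part $\ge5$. We can now prove the second main result.

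\begin{theorem}\label{all}
Let $n\ge5$.
\begin{itemize}
\item[(a)] Every $SU$-bordism class of real dimension $2n$ which contains a quasitoric $SU$-manifold contains an amended projective toric manifold
\[
  M=\C P(L_1\oplus L_2\oplus L_3\oplus L_4)\to X,\qquad c_1(M)=0,\quad b_2(M)\le n^C\pp(n),
\]
where $X$ is toric and $C$ is an absolute constant. The same is true of the class $2x$ for every $x\in\OSU_{2n}$ with $\varphi(x)=0$.
\item[(b)] Some class in $\mathcal Q_n$ contains no quasitoric $SU$-manifold with $b_2<r_n/n$.
\end{itemize}
Consequently, the least $\beta(n)$ such that all classes in $\mathcal Q_n$ have representatives with $b_2\le\beta(n)$ satisfies $\log\beta(n)=\log\pp(n)+O(\log n)$, whether the representatives are required to be toric or quasitoric.
\end{theorem}
\begin{proof}
(a) If $\varphi(x)=0$, then $2x=\partial([\C P^1]x)\in\partial K$. In view of Lemma~\ref{QdK}, it suffices to represent every $x\in\partial K$ of degree~$2n$.

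Let $n\ge6$. By Lemma~\ref{kernel} and~\eqref{dI}, we have $-x=\varPhi(z)$ for some $z\in\OU_{2d}(BT^2)$. Take the positive blocks $E_\alpha$ generating $\F_0$ from Lemma~\ref{short}, and write
\[
  T_0z=\textstyle\sum c_\alpha[E_\alpha]+4z',\qquad0\le c_\alpha\le3,\quad z'\in\F_0.
\]
By Lemma~\ref{sign}, we may replace $z$ with $z-2(z'+\iota z')$. Then $z-\sum c_\alpha[E_\alpha]\in\Ker T_0$. By Lemma~\ref{short}, $z$ is a signed sum of at most $d^C\pp(d)$ positive blocks. Lemma~\ref{sign} also gives $-\varPhi(E)=\varPhi(E)+2\varPhi(\iota E)$, which removes the minus signs. Thus
\[
  -x=\varPhi(E_1)+\cdots+\varPhi(E_k),\qquad k\le d^C\pp(d),
\]
with positive blocks~$E_l$. For the labelled toric manifold $X$ of Proposition~\ref{glue} we obtain $x=\varPhi(X)$. The manifold $M=\varPhi(X)$ has the required form, and $b_2(M)=b_2(X)+1$.

Let $n=5$. By Lemma~\ref{kernel}, the part of $K$ of degree $12$ has basis $x_6$, $[\C P^1]y$. Lemma~\ref{QdK} gives $y=a\,\partial x_6+2by$ for some integers $a,b$. Write $s_5(\partial x_6)=5c$. Then $ac=1-2b$, so $a$ is odd and $a(\partial x_6-cy)=0$. Hence $\partial x_6=cy$ by Theorem~\ref{struct}(a), and $\partial K$ is $\Z y$ in degree~$10$. The manifolds of Example~\ref{small} over $\C P^2$ and $L(1,1)$ lie in this group. Their numbers $s_5$ are $5-10\tau$ and $-10\tau$, so they represent all its elements.

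(b) The proof of (a) shows that $\mathcal Q_n$ is the part of $\partial K$ of degree~$2n$. These groups form an ideal of $\OSU$, which contains the generators $y_i$, $i\ge5$, of Theorem~\ref{gen}. So $\mathcal Q_n$ has rank at least~$r_n$. For all large primes $p$, the vectors of Chern numbers of its elements therefore take at least $p^{r_n}$ values modulo~$p$.

Suppose that every class in $\mathcal Q_n$ has a quasitoric representative with $b_2\le\beta$. Only finitely many combinatorial types of polytopes can occur. After ordering the facets and changing the basis of the lattice, the characteristic matrix has the form $(I_n\,|\,\varLambda_\star)$, where $I_n$ is the unit matrix and $\varLambda_\star$ has at most $n\beta$ entries. By Theorem~\ref{qt}, the Chern numbers modulo $p$ are determined by the polytope, the sign of one vertex, and $\varLambda_\star$ modulo~$p$. They therefore take $O(p^{n\beta})$ values as $p\to\infty$. Hence $n\beta\ge r_n$.

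For the last statement, let $\pp'(j)$ count the partitions of $j$ with all parts $\ge2$. Enlarging the largest part shows that $\pp'(j)\le\pp'(n)$ for $j\le n$. So $\pp(n)=\sum_{j\le n}\pp'(j)\le(n+1)\pp'(n)$, and $r_n\ge\pp(n)/(n+1)-n^2$. Now combine (a) and~(b).
\end{proof}

\subsection*{Concluding remarks}
A generalised Bott manifold of dimension $n$ has $b_2\le n$. By Theorem~\ref{all}(b), for large $n$ these manifolds represent the generators but not all of $\mathcal Q_n$, so some further operation such as blowing up is needed. The existence of a bound $\beta(n)$ is special to $SU$-bordism. In $\OU$ there is none, because $|c_n[M]|$ does not exceed the number of vertices of the orbit polytope.

Theorem~\ref{gen} determines the least $b_2$ of a generator with minimal $s_n$ when $n$ is even and is not a power of~$2$. For the other $n$ it leaves two possibilities, $2$ and $3$, since a quasitoric $SU$-manifold with $b_2=1$ has $s_n=0$. The value is $2$ for $n=7$ and for every prime $n\equiv1\bmod4$: take $\tau=0$ and $\tau=(n-5)/4$, respectively, in the first family of Example~\ref{small}. In general one has to decide whether a form of high degree represents a given small integer, and we have not been able to do this.

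\begin{question}
For which odd $n$, and for which powers of $2$, is the least positive value of $s_n$ on $\OSU_{2n}$ attained by a quasitoric $SU$-manifold with $b_2=2$?
\end{question}

\end{document}
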